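\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\Mod}{\mathrm{Mod}_\Lambda}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}

\title{Which diagram categories are always model categories?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a small category $A$ universal if, for every model category $\M$, the category $\M^A$ has a model structure with objectwise weak equivalences. Kan proved that Reedy categories are universal. We prove that a finite category is universal if and only if each of its endomorphisms satisfies $x^{n+1}=x^n$ for some $n$, and that this happens if and only if it embeds fully in a Reedy category. For necessity we construct a bicomplete model category with functorial factorizations whose category of $G$-objects has no model structure with the underlying weak equivalences, for any nontrivial group $G$. We also show that if one of the two weak factorization systems of $\M$ is algebraic, then $\M^A$ has such a model structure for every small $A$.
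\end{abstract}

\maketitle

\section{Introduction}

Model categories in this paper are locally small, complete and cocomplete. Factorizations are not assumed functorial unless we say so. An \emph{objectwise model structure} on $\M^A$ is any model structure whose weak equivalences are the objectwise weak equivalences. No condition is placed on its cofibrations or fibrations. We call a small category $A$ \emph{universal} if $\M^A$ has an objectwise model structure for every model category $\M$.

\subsection*{What was known}
One family of existence theorems restricts $A$. Reedy categories are universal, by a theorem of Reedy and Kan \cite[Theorem 15.3.4]{Hir}, and Angeltveit \cite{Ang} proved an enriched version. Shulman \cite{Shu} determined exactly how far the inductive proof of this theorem reaches, obtaining the slightly larger class of almost-Reedy categories. Berger and Moerdijk \cite{BM} allow automorphisms, but must assume that projective model structures exist for the automorphism groups.

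A second family restricts $\M$. Objectwise model structures exist for all $A$ if $\M$ is cofibrantly generated \cite[Theorem 11.6.1]{Hir} or accessible \cite{HKRS,GKR}, and in the dual cases.

For general $\M$ and $A$, Dwyer and Spali\'nski wrote that a natural model structure ``seems unlikely'' \cite[p.~121]{DS}. This expectation is one of the motivations for model approximations \cite{CS} and for cofibration categories \cite{RB}. Although the failure is often asserted informally, I know of no earlier example in which $\M^A$ was proved to have no objectwise model structure.

\subsection*{What is new}
Following semigroup theory, call $A$ \emph{aperiodic} if every endomorphism $x$ in $A$ satisfies $x^{n+1}=x^n$ for some $n\geq0$.

\begin{main}\label{A}
For a finite category $A$, the following are equivalent.
\begin{enumerate}
\item $A$ is universal.
\item $\M^A$ has an objectwise model structure for every model category $\M$ with functorial factorizations.
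\item $A$ is aperiodic.
\item $A$ admits a fully faithful functor to a finite Reedy category.
\end{enumerate}
\end{main}

This rests on the next two theorems, which need no finiteness assumption.

\begin{main}\label{B}
There is a model category $\M_0$ with functorial factorizations such that, for every small category $A$ that is not aperiodic, $\M_0^A$ has no objectwise model structure.
\end{main}

Theorem \ref{B} applies to every nontrivial group and to the monoid $\mathbb N$. It also applies to Connes' cyclic category, Segal's category $\Gamma$ and the dendroidal category. It excludes model structures with non-functorial factorizations too, and it uses no large cardinal axiom.

\begin{main}\label{C}
Let $\M$ be a model category and $A$ a small category. Suppose that either
\begin{enumerate}
\item[(i)] $A$ admits a fully faithful functor to a Reedy category, or
\item[(ii)] at least one of the two weak factorization systems of $\M$ underlies an algebraic weak factorization system.
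\end{enumerate}
Then $\M^A$ has an objectwise model structure in which every cofibration is an objectwise cofibration and every fibration is an objectwise fibration. It has functorial factorizations if $\M$ does.
\end{main}

Case (ii) requires no smallness or accessibility hypothesis. Case (i) goes beyond the Reedy and almost-Reedy categories, even up to splitting of idempotents. For example, the monoid $\{1,x,0\}$ with $x^2=0$ is universal by Theorem \ref{A}. Its idempotent completion has only one other object, and $x$ does not factor through that object. In a Reedy or almost-Reedy category, every non-identity endomorphism factors through a non-isomorphic object of lower degree.

\begin{corollary}
A generalized Reedy category in the sense of \cite{BM} is universal if and only if it is equivalent to an ordinary Reedy category.
\end{corollary}

\begin{proof}
If it is universal, it has no non-identity automorphisms, by Theorem \ref{B}. A skeleton is then an ordinary Reedy category. The converse is Kan's theorem.
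\end{proof}

Theorems \ref{B} and \ref{C}(ii) also show that the two weak factorization systems of $\M_0$ are functorial but underlie no algebraic weak factorization system.

We do not decide whether every infinite aperiodic category is universal. We also do not claim that $\M_0$ can be chosen proper or simplicial.

\subsection*{Plan}
Section \ref{s:pos} proves Theorem \ref{C} and deduces Theorem \ref{A} from Theorem \ref{B}. The rest of the paper proves Theorem \ref{B}.

The first difficulty there is that an unknown model structure on $\M^A$ need have no relation to the cofibrations and fibrations of $\M$. Section \ref{s:glue} deals with this by gluing a class of Quillen adjunctions into one model category, whose weak equivalences force those adjunctions to remain Quillen on diagrams. Sections \ref{s:S}--\ref{s:D} construct two model categories $\N$ and $\D$ to be glued. Copies of $\N$ force a proper class of diagrams in $\D$ to be cofibrant, and $\D$ is designed so that no single cofibrant replacement can receive lifts from all of them. Section \ref{s:end} assembles the contradiction.

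\section{Existence theorems}\label{s:pos}

We first show that one suitable weak factorization system on $\M^A$ is enough to give a model structure. The following lemma is an elementary version of the resolutions of diagrams used in \cite{CS,RB}.

\begin{lemma}\label{l:res}
Every map $X\to Y$ in $\M^A$ factors as $wj$, where $w$ is an objectwise weak equivalence and $j$ is an objectwise cofibration with the left lifting property against objectwise trivial fibrations. The factorization is functorial if those of $\M$ are.
\end{lemma}

\begin{proof}
Put $X^0=X$. Given $X^n\to Y$, factor each component as a cofibration $X^n_a\to Z^n_a$ followed by a trivial fibration $Z^n_a\to Y_a$. Let $X^n\to X^{n+1}$ be the pushout of
\[
\coprod_a A(a,-)\cdot X^n_a\longrightarrow\coprod_a A(a,-)\cdot Z^n_a
\]
along the canonical map to $X^n$. There is an induced map $X^{n+1}\to Y$. Let $j$ be the map $X\to X^\infty=\operatorname{colim}_nX^n$. It has the required lifting property by adjunction.

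The object $X^{n+1}_b$ is obtained from $X^n_b$ by attaching one copy of $X^n_a\to Z^n_a$ for each morphism $a\to b$. Attaching the copy indexed by $\id_b$ first, we obtain a sequence of cofibrations over $Y_b$,
\[
X^0_b\to Z^0_b\to X^1_b\to Z^1_b\to\cdots .
\]
Each $Z^n_b\to Z^{n+1}_b$ is a trivial cofibration by two-out-of-three. Hence so is $Z^0_b\to X^\infty_b$, and $X^\infty_b\to Y_b$ is a weak equivalence.
\end{proof}

\begin{proposition}\label{p:one}
Let $L_0$ be a class of objectwise trivial cofibrations in $\M^A$, and $R_0$ a class of objectwise fibrations. Suppose that $L_0$ has the left lifting property against $R_0$, and that every map factors as $rl$ with $l\in L_0$ and $r\in R_0$. Then $\M^A$ has an objectwise model structure whose cofibrations and fibrations are objectwise such. It has functorial factorizations if $\M$ does and the given factorization is functorial.
\end{proposition}

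\begin{proof}
By the retract argument, the retract closures $(L,R)$ of $(L_0,R_0)$ form a weak factorization system. Let $W$ be the class of objectwise weak equivalences, and let $\mathrm{Cof}$ be the class of maps with the left lifting property against $R\cap W$.

Factor a given map as $wj$ by Lemma \ref{l:res}, and write $w=rl$ with $l\in L_0$ and $r\in R_0$. Then $r\in R\cap W$ by two-out-of-three. Also $lj\in\mathrm{Cof}$, since $R\cap W$ consists of objectwise trivial fibrations. Thus $(\mathrm{Cof},R\cap W)$ is a weak factorization system. Every map in $\mathrm{Cof}$ is a retract of some $lj$, so it is an objectwise cofibration.

Clearly $L\subseteq\mathrm{Cof}\cap W$. Conversely, if $f=rl$ lies in $\mathrm{Cof}\cap W$, then $r\in R\cap W$, so $f$ is a retract of $l$. Hence $L=\mathrm{Cof}\cap W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(i)]
Let $u\colon A\to B$ be fully faithful, with $B$ Reedy. We use the Reedy model structure on $\M^B$, whose construction does not require functorial factorizations. Its cofibrations and fibrations are objectwise such \cite[\S15.3]{Hir}. Write $u_!\dashv u^*\dashv u_*$ for restriction and the two Kan extensions. Since $u$ is fully faithful, $u^*u_!\cong\id\cong u^*u_*$, and restriction gives a bijection
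\begin{equation}\label{e:ff}
\M^B(u_!X,u_*Y)\cong\M^A(X,Y).
\end{equation}

Let $L_0$ consist of the restrictions $X\to u^*Z$ of Reedy trivial cofibrations $u_!X\to Z$. Let $R_0$ consist of the restrictions $u^*Z'\to Y$ of Reedy fibrations $Z'\to u_*Y$. By \eqref{e:ff}, every map has an $(L_0,R_0)$-factorization.

A lifting problem from $X\to u^*Z$ to $u^*Z'\to Y$ consists of maps $X\to u^*Z'$ and $u^*Z\to Y$. These transpose to maps $u_!X\to Z'$ and $Z\to u_*Y$. The resulting square in $\M^B$ commutes by \eqref{e:ff}. It has a diagonal filler $Z\to Z'$, whose restriction solves the original problem. Now apply Proposition \ref{p:one}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
By duality we may assume that the algebraic system is the one formed by the trivial cofibrations and the fibrations. We use the pointwise factorization, as in \cite[\S4]{Rie}. An algebraic weak factorization system includes a functorial factorization $f=\rho_f\lambda_f$ through an object $Ef$, and natural maps $\delta_f\colon Ef\to E\lambda_f$ and $\mu_f\colon E\rho_f\to Ef$ with
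\[
\delta_f\lambda_f=\lambda_{\lambda_f},\qquad \rho_{\lambda_f}\delta_f=\id,\qquad
\mu_f\lambda_{\rho_f}=\id,\qquad \rho_f\mu_f=\rho_{\rho_f}.
\]
By naturality these data pass objectwise to $\M^A$. There, a square $(g,h)\colon\lambda_f\to\rho_{f'}$ has the filler $\mu_{f'}\circ E(g,h)\circ\delta_f$. Apply Proposition \ref{p:one} to $L_0=\{\lambda_f\}$ and $R_0=\{\rho_f\}$.
\end{proof}

The next construction is a non-additive analogue of the Auslander--Dlab--Ringel construction of quasi-hereditary rings \cite{DR}.

\begin{proposition}\label{p:embed}
Every finite aperiodic category $A$ admits a fully faithful functor to a finite Reedy category.
\end{proposition}

\begin{proof}
Call a presheaf of sets on $A$ \emph{cyclic} if it is a quotient of a representable presheaf. Let $B$ be a skeleton of the full subcategory of cyclic presheaves. It is finite, and the Yoneda embedding gives a fully faithful functor $A\to B$.

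Let $g$ be an automorphism of a cyclic presheaf $F$ with generator $s\in F(a)$. Then $g(s)=s\cdot x$ for some endomorphism $x$ of $a$, so $g^n(s)=s\cdot x^n$ for all $n$. By aperiodicity $g^{n+1}=g^n$ for some $n$, and so $g=\id$. Thus all isomorphisms in $B$ are identities.

Define the degree of $F$ to be $\sum_a|F(a)|$. Non-identity injections in $B$ raise degree, and non-identity surjections lower it. The image of a map between cyclic presheaves is cyclic. Hence every map in $B$ factors as a surjection followed by an injection. This factorization is unique up to isomorphism, and therefore unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, assuming Theorem \ref{B}]
The implication (1)$\Rightarrow$(2) is trivial. The implications (2)$\Rightarrow$(3), (3)$\Rightarrow$(4) and (4)$\Rightarrow$(1) are Theorem \ref{B}, Proposition \ref{p:embed} and Theorem \ref{C}(i).
\end{proof}

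The same proof works, with ``finite'' omitted from (4), whenever each object of $A$ is the target of only finitely many morphisms, and in the dual situation.

\section{Controlling an unknown model structure}\label{s:glue}

\subsection*{Gluing Quillen adjunctions}
Suppose we are given a model category $\D$ and families of left Quillen functors
\begin{equation}\label{e:tree}
\K_{ij}\longrightarrow\N_i,\qquad \N_i\longrightarrow\D,\qquad \D\longrightarrow\K'_l .
\end{equation}
The indices may range over proper classes. Suppose that all these model categories are equipped with functorial factorizations.

\begin{proposition}\label{p:glue}
There is a model category $\M$ with functorial factorizations and a strict initial object, with the following property. If $\M^A$ has an objectwise model structure, then all the categories $\K_{ij}^A$, $\N_i^A$, $\D^A$, $(\K'_l)^A$ have objectwise model structures for which the functors induced by \eqref{e:tree} are left Quillen.
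\end{proposition}

The model structure on $\M$ is a special case of known model structures on Grothendieck constructions \cite{HP,CM}. We give the details, because we also need functorial factorizations.

\begin{proof}
\emph{The category.} Order the vertices of the tree \eqref{e:tree} in the direction of the arrows, and write $\M_\alpha$ for the category at the vertex $\alpha$. For $\alpha\leq\beta$, composition along the unique path gives a Quillen adjunction $F_{\alpha\beta}\dashv U_{\alpha\beta}$. Adjoin a least vertex and a greatest vertex, each carrying the terminal category, with the evident adjunctions. In the resulting partially ordered class, every set of vertices has a join and a meet.

The objects of $\M$ are the pairs $(\alpha,X)$ with $X\in\M_\alpha$. Morphisms $(\alpha,X)\to(\beta,Y)$ exist only if $\alpha\leq\beta$. They are then the maps $F_{\alpha\beta}X\to Y$, or equivalently $X\to U_{\alpha\beta}Y$. Call a morphism \emph{vertical} if $\alpha=\beta$.

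This category is locally small. The colimit of a small diagram $(\alpha_s,X_s)$ is $(\beta,\operatorname{colim}F_{\alpha_s\beta}X_s)$, where $\beta$ is the join of the $\alpha_s$. Limits are dual. The object over the least vertex is initial, and no other object maps to it.

\emph{The model structure.} A morphism is a weak equivalence if it is vertical and a weak equivalence in its fibre. It is a cofibration if $F_{\alpha\beta}X\to Y$ is one, and a fibration if $X\to U_{\alpha\beta}Y$ is one. Two-out-of-three and closure under retracts follow from the fibres and antisymmetry of the order.

Consider a lifting problem between a trivial cofibration $f$ in $\M_\alpha$ and a fibration $(\beta,X)\to(\gamma,Y)$. It is the same as a lifting problem between $F_{\alpha\beta}f$ and $X\to U_{\beta\gamma}Y$ in $\M_\beta$, so it has a solution. The other lifting axiom is dual.

\emph{Functorial factorizations.} We obtain the (cofibration, trivial fibration) factorization by factoring the vertical map $F_{\alpha\beta}X\to Y$. We obtain the other by factoring $X\to U_{\alpha\beta}Y$. Both vertical maps depend functorially on the given morphism. It therefore suffices to construct each type of factorization functorially on the full subcategory of vertical maps in the arrow category of $\M$.

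Fix one of the two types. We choose functorial factorizations $E_\alpha$ of that type in the fibres, together with a natural map
\begin{equation}\label{e:comp}
FE_\alpha(f)\longrightarrow E_\beta(Ff)
\end{equation}
of factorizations of $Ff$ for each edge $F\colon\M_\alpha\to\M_\beta$ of \eqref{e:tree}. Start with the given factorization on $\D$ and work outwards along the tree. Suppose $E_\beta$ has been chosen, and let $U$ be the right adjoint of $F$. For $f\colon X\to Y$ in $\M_\alpha$, define $E_\alpha(f)$ by applying the given factorization of $\M_\alpha$ to
\[
X\longrightarrow Y\times_{UFY}UE_\beta(Ff).
\]
The projection from this pullback to $Y$ is in the right class, because $U$ is right Quillen. So we have factored $f$ as required, and the other projection gives \eqref{e:comp}. If instead $E_\alpha$ has been chosen, define $E_\beta$ dually.

Composing the maps \eqref{e:comp} along paths makes the $E_\alpha$ into a single functor on vertical maps. The two adjoined vertices impose no conditions, as their objects are initial and terminal.

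\emph{The property.} Suppose $\M^A$ has an objectwise model structure. Each $\M_\alpha^A$ is a full subcategory of $\M^A$. If $X\to Z\to Y$ are maps with $X,Y\in\M_\alpha^A$, then $Z\in\M_\alpha^A$. Hence the three classes of maps restrict to an objectwise model structure on $\M_\alpha^A$. For $f\colon X\to Y$ in $\M_\alpha^A$, the map $F_{\alpha\beta}f$ is the pushout of $f$ in $\M^A$ along the canonical map $X\to F_{\alpha\beta}X$. So $F_{\alpha\beta}$ preserves cofibrations and trivial cofibrations.
\end{proof}

\subsection*{Tests}
Let $\N$ be a bicomplete category with a weak factorization system $(L,R)$. We regard it as a model category with cofibrations $L$, fibrations $R$, and all maps weak equivalences.

A \emph{test} in $\N$ is a cofibrant object $B$ together with a factorization $B\sqcup B\to B'\to B$ of the fold map whose first map lies in $L$. For $X\in\N$ it gives a reflexive graph $\N(B',X)\rightrightarrows\N(B,X)$. We say that $X$ \emph{passes} the test if this graph is nonempty and connected, ignoring the directions of edges.

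Let $UX$ be the $1$-coskeletal simplicial set determined by this graph. The functor $U\colon\N\to\sSet$ has a left adjoint, given by a weighted colimit. This left adjoint sends $\partial\Delta^n\to\Delta^n$ to $\emptyset\to B$ for $n=0$, to $B\sqcup B\to B'$ for $n=1$, and to an isomorphism for $n\geq2$. So each test defines a left Quillen functor $\sSet\to\N$, where $\sSet$ has the Kan--Quillen model structure.

Call an objectwise model structure on $\N^A$ \emph{tested} if, for every test, the functor $U\colon\N^A\to\sSet^A$ is right Quillen for some objectwise model structure on $\sSet^A$.

\begin{lemma}\label{l:tested}
Let $X\to Y$ be a fibration in a tested model structure on $\N^A$, and let $a\in A$.
\begin{enumerate}
\item If $Y_a$ is fibrant in $\N$, then $X_a$ passes every test.
\item If $B$ is cofibrant in $\N$, then $\N(B,X_a)\to\N(B,Y_a)$ is surjective.
\end{enumerate}
\end{lemma}

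\begin{proof}
Every fibration in $\N^A$ is trivial. So for each test, $UX\to UY$ is a trivial fibration, and all its pullbacks are objectwise weak equivalences. In (1), $UY_a$ is contractible, and hence so is $UX_a$.

For (2), use the test with $B'=B\sqcup B$. A vertex $y$ of $UY_a$ gives a map $A(a,-)\to UY$. Pulling back along it and evaluating at $a$, we get a weak equivalence to the discrete simplicial set $A(a,a)$. Its fibre over $\id_a$ is nonempty, so $y$ lifts.
\end{proof}

\section{A family of weak factorization systems}\label{s:S}

Let $\E$ be a bicomplete abelian category, and $\cP$ a class of objects closed under finite sums and retracts. A map $X\to Y$ is a \emph{$\cP$-epi} if $\E(P,X)\to\E(P,Y)$ is surjective for all $P\in\cP$. Assume that there is a natural $\cP$-epi $QX\to X$ with $QX\in\cP$. We need two examples, for a ring $\Lambda$:
\begin{itemize}
\item $\E=\Mod$, with $\cP$ the projective modules and $QX$ the free module on the set $X$;
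\item $\E=\Mod^\op$, with $\cP$ all objects and $Q=\id$. Here the $\cP$-epis are the split epimorphisms of $\E$.
\end{itemize}

Let $J\colon\E\to\E$ be a functor, \emph{not necessarily additive}, such that
\begin{equation}\label{e:J}
J0=0,\qquad JX\in\cP\text{ for all }X,\qquad J\text{ sends $\cP$-epis to split epimorphisms.}
\end{equation}
In particular $J$ preserves zero maps. Let $\cS(J)$ be the category whose objects $(V,Z)$ are the sequences
\[
V\xrightarrow{\ i\ }Z\xrightarrow{\ r\ }JV\qquad\text{with } ri=0.
\]
A morphism is a pair $(f_V,f_Z)$ with $f_Zi=i'f_V$ and $r'f_Z=J(f_V)r$. This is a bigluing category in the sense of \cite{Shu}, but the weak factorization system below is not the Reedy one.

The category $\cS(J)$ is bicomplete. Colimits are computed separately on $V$ and on $Z$. The limit of a diagram $(V_s,Z_s)$ has $V=\lim V_s$ and $Z=\lim Z_s\times_{\lim JV_s}JV$. The functor $(V,Z)\mapsto Z$ has the right adjoint
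\[
\Gamma X=(X\to X\oplus JX\to JX),
\]
where the two maps are the inclusion and the projection.

\begin{lemma}\label{l:wfs}
The category $\cS(J)$ has a functorial weak factorization system whose left class $L$ consists of the maps $f$ such that $f_Z$ is a split monomorphism with cokernel in $\cP$. Every $\Gamma X$ is fibrant.
\end{lemma}

\begin{proof}
Let $f\colon(V,Z)\to(V',Z')$. Put $E=Z\oplus QZ'$, and let $\varepsilon\colon E\to Z'$ be the evident $\cP$-epi. Define
\[
V''=V'\times_{Z'}E,\qquad Z''=E\times_{JV'}JV'',
\]
with $i''=(\mathrm{pr}_E,0)$ and $r''$ the second projection. Unwinding the definitions, a morphism into $(V'',Z'')$ is the same as a morphism $g$ into $(V',Z')$ together with a lift of $g_Z$ through $\varepsilon$. This has two consequences. First, $f$ factors functorially through $(V'',Z'')$, using the inclusion $Z\to E$. Second, $(V'',Z'')\to(V',Z')$ has the right lifting property against $L$, because $\varepsilon$ has it against split monomorphisms with cokernel in $\cP$.

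The map $V''\to V'$ is a pullback of $\varepsilon$, hence a $\cP$-epi. By \eqref{e:J}, $JV''\to JV'$ is a split epimorphism with kernel some $P\in\cP$. Therefore $Z''\cong Z\oplus QZ'\oplus P$, and the first component of $Z\to Z''$ is the identity. So $(V,Z)\to(V'',Z'')$ lies in $L$.

Since $L$ is closed under retracts, the retract argument gives the weak factorization system. The last assertion follows by adjunction.
\end{proof}

\begin{lemma}\label{l:exact}
If $(V,Z)$ passes every test in $\cS(J)$, then for all $P\in\cP$ the sequence
\[
0\to\E(P,V)\to\E(P,Z)\to\E(P,JV)\to0
\]
is exact.
\end{lemma}

\begin{proof}
We use three tests.

First take $B=B'=(P\to0\to JP)$. The vertices of the graph are the maps $v\colon P\to V$ with $iv=0$, and every edge is a loop. So $0$ is the only vertex. This is exactness on the left.

Next take
\[
B=(0\to P\to0),\qquad B'=\big(P\xrightarrow{(1,-1)}P\oplus P\xrightarrow{\ 0\ }JP\big).
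\]
On $Z$-components, $B\sqcup B\to B'$ is the identity and $B'\to B$ is the sum. The vertices are the maps $z\colon P\to Z$ with $rz=0$. Adjacent vertices differ by a map of the form $iv$. Every vertex is connected to $0$, which gives exactness in the middle.

Finally take $B=(P\xrightarrow{1}P\xrightarrow{0}JP)$ and
\[
B'=\big(P^2\xrightarrow{(1,0)}P^2\oplus JP\xrightarrow{(0,\ J(\iota_0)-J(\iota_1))}J(P^2)\big),
\]
where $\iota_0,\iota_1\colon P\to P^2$ are the inclusions. The evident map $B\sqcup B\to B'$ lies in $L$, since $JP\in\cP$. The map $B'\to B$ is the sum $\nabla$ on $P^2$ and is zero on $JP$. It is a morphism because $J(\nabla)J(\iota_0)=J(\nabla)J(\iota_1)$.

The vertices are now all maps $v\colon P\to V$. If $v_0$ and $v_1$ are adjacent, then $J(v_0)-J(v_1)$ factors through $r$. Summing along a path from $v$ to $0$ shows that every $J(v)$ factors through $r$. Take $P=QV$ and let $v$ be the natural map. Then $J(v)$ is a split epimorphism, and hence so is $r$.
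\end{proof}

In both of our examples, the conclusion implies that the sequence defining $(V,Z)$ is a short exact sequence of $\Lambda$-modules.

\subsection*{Notation for the next two sections}
Fix a cyclic group $C=\langle t\rangle$ and a field $k$, of one of two kinds:
\[
C\cong\mathbb Z\ \text{ and }\ k=\mathbb F_2;\qquad\text{or}\qquad
C\cong\mathbb Z/p\ \text{ and }\ k=\mathbb F_p\ \text{ for a prime }p.
\]
Put $\Lambda=k[C]$, and let $I=(t-1)\Lambda$ be the augmentation ideal. A $\Lambda$-module with an endomorphism $x$ is a $\Lambda[x]$-module. Let $T$ be the $\Lambda[x]$-module $\Lambda$ on which $x$ acts by $t$.

\section{The category $\N$}\label{s:N}

We construct a functor $J_1$ whose values contain so many copies of $T$ that one of them must split off from any extension.

For a set $S$, let $\Phi(S)$ be the $k$-vector space whose basis is the set of injections $\tau\colon C\to S$. The action $(t\tau)(c)=\tau(tc)$ on this basis is free, so $\Phi(S)$ is a free $\Lambda$-module. A map $g\colon S\to S'$ sends $\tau$ to $g\tau$ if $g\tau$ is injective, and to $0$ otherwise. This defines a functor $\Phi\colon\mathrm{Set}\to\Mod$.

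Let $\Theta(S)$ be the set of all sets of functions $S\to\Lambda$. It is a covariant functor of $S$, by the formula $\Theta(g)(\mathcal F)=\{h: hg\in\mathcal F\}$. Put
\[
\Psi(S)=\mathbb R\times\Theta(S)\times\Theta(S).
\]
Applying $\Psi$ to underlying sets of modules, define
\[
J_1V=\ker\big(\Phi\Psi(V)\to\Phi\Psi(0)\big).
\]
The maps $0\to V\to0$ make $J_1V$ a natural summand of $\Phi\Psi(V)$. So $J_1V$ is projective and $J_10=0$. A surjection of modules splits as a map of sets, so $J_1$ sends it to a split epimorphism. Thus \eqref{e:J} holds in our first example. Put
\[
\N=\cS(J_1).
\]

\begin{proposition}\label{p:N}
Let $(V,Z)\in\N$ be a short exact sequence with an endomorphism $x$. Suppose there is a surjection $f\colon V\to T$ of $\Lambda[x]$-modules. Then $T$ is a retract of the $\Lambda[x]$-module $Z$.
\end{proposition}

\begin{proof}
We write $x$ for all the induced endomorphisms. Put $H=V/(x-t)V$. Call an injection $\tau\colon C\to\Psi(V)$ a \emph{cycle} if $x\tau=t\tau$.

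\emph{Step 1. There are more than $|H|$ cycles with pairwise disjoint images.}
For $c\in C$ put
\[
\mathcal F_c=\{h\colon V\to\Lambda\ :\ c\cdot hx^n=t^nf\text{ for some }n\geq0\}.
\]
Since $fx=tf$, the condition for $n$ implies the condition for $n+1$. It follows that $x\mathcal F_c=\mathcal F_{tc}$. The sets $\mathcal F_c$ are nonempty, as $c^{-1}f\in\mathcal F_c$. They are pairwise disjoint, as $f$ takes the value $1$.

For a $C$-invariant subset $S\subseteq H$, let $\chi_S\colon V\to\{0,1\}\subseteq\Lambda$ be the indicator function of the preimage of $S$. Since $x$ acts on $H$ by $t$, we have $\chi_Sx=\chi_S$. So
\[
\mathcal G_S=\{h\ :\ hx^n=\chi_S\text{ for some }n\geq0\}
\]
is a fixed point of $x$ in $\Theta(V)$. It contains $\chi_{S'}$ exactly when $S'=S$, so these fixed points are distinct.

For each $s\in\mathbb R$ and each $S$, the map $c\mapsto(s,\mathcal G_S,\mathcal F_c)$ is a cycle. These cycles have pairwise disjoint images. Writing $H/C$ for the set of orbits, their number is
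\[
2^{\aleph_0}\cdot2^{|H/C|}>\aleph_0\cdot|H/C|\geq|H|.
\]

\emph{Step 2. Each cycle splits off a copy of $T$ from $J_1V$.}
Let $\tau$ be a cycle. Its composite with $\Psi(V)\to\Psi(0)$ is constant, because $x$ acts trivially on $\Psi(0)$. Hence $\tau\in J_1V$, and $(x-t)\tau=0$. Define $\beta_\tau\colon\Phi\Psi(V)\to T$ on basis elements by
\[
\beta_\tau(\sigma)=
\begin{cases}
t^{m-n}&\text{if }x^n\sigma=t^m\tau\text{ for some }n\geq0,\ m\in\mathbb Z,\\
0&\text{otherwise.}
\end{cases}
\]
This is well defined, because $x\tau=t\tau$ and $C$ acts freely on the basis. The same formula shows that $\beta_\tau$ is $\Lambda[x]$-linear. We have $\beta_\tau(\tau)=1$, and $\beta_\tau(\tau')=0$ for every cycle $\tau'$ whose image is disjoint from that of $\tau$.

\emph{Step 3. Lifting to $Z$.}
For each cycle $\tau$ from Step 1 choose $z_\tau\in Z$ with $rz_\tau=\tau$. By exactness, $(x-t)z_\tau=iv_\tau$ for some $v_\tau\in V$. By Step 1, there are distinct $\tau$ and $\tau'$ for which $v_\tau$ and $v_{\tau'}$ have the same class in $H$. Write $v_\tau-v_{\tau'}=(x-t)v$, and put $z=z_\tau-z_{\tau'}-iv$. Then $(x-t)z=0$ and $\beta_\tau r(z)=1$. So $1\mapsto z$ defines a map $T\to Z$ with retraction $\beta_\tau r$.
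\end{proof}

\section{The category $\D$}\label{s:D}

For a $k$-vector space $W$ put $W^\sharp=W^{**}\oplus W^{**}$. This is a $k$-linear functor, and
\begin{equation}\label{e:grow}
\dim W^\sharp>\dim W\qquad\text{for all }W\neq0.
\end{equation}
Indeed, this is clear in finite dimensions, and otherwise $\dim W^*=2^{\dim W}$.

For a $\Lambda$-module $V$ put $J_2V=V^\sharp\otimes_kI$, with the diagonal action of $C$. Viewed as an endofunctor of $\Mod^\op$, the functor $J_2$ satisfies \eqref{e:J} in our second example. Let
\[
\D=\cS(J_2^\op)^\op .
\]
Explicitly, the objects $(V,Z)$ of $\D$ are the sequences of $\Lambda$-modules
\[
J_2V\xrightarrow{\ m\ }Z\xrightarrow{\ \pi\ }V\qquad\text{with }\pi m=0.
\]
The category $\D$ is $k$-linear, because $J_2$ is. By Lemma \ref{l:wfs}, every split sequence $J_2V\to J_2V\oplus V\to V$ is cofibrant.

Let $Y_0=(J_2k\xrightarrow{0}k\xrightarrow{1}k)$, where $C$ acts trivially on $k$. A morphism $(V,Z)\to Y_0$ is the same as a $\Lambda$-linear map $V\to k$.

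An \emph{admissible pair} $(K,\sigma)$ is a cofibrant object $K$ of $\D$ with an automorphism $\sigma$, where we require $\sigma^p=\id$ if $C\cong\mathbb Z/p$. The next proof adapts the Cantor--Lambek argument that a functor which increases size has no terminal coalgebra.

\begin{proposition}\label{p:D}
Let $P=(V,Z)\in\D$ be a short exact sequence with an endomorphism $x$, where $x^p=\id$ if $C\cong\mathbb Z/p$. Let $q\colon P\to Y_0$ satisfy $qx=q$. Then there are an admissible pair $(K,\sigma)$ and a map $\varphi\colon K\to Y_0$ with $\varphi\sigma=\varphi$, such that no map $\psi\colon K\to P$ satisfies both $\psi\sigma=x\psi$ and $q\psi=\varphi$.
\end{proposition}

\begin{proof}
\emph{Construction.} Choose an infinite cardinal $\kappa>|V|$. Define vector spaces by $W_0=k$ and $W_{\alpha+1}=W_\alpha\oplus W_\alpha^\sharp$, taking unions at limit ordinals. Put $W=W_\kappa$. Let $\gamma\colon W\to W^\sharp$ be zero on $W_0$, and on each summand $W_\alpha^\sharp$ let it be the map induced by the inclusion $W_\alpha\subseteq W$.

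Put $V_K=\Lambda\otimes_kW$, which contains $W$ as $1\otimes W$. Let $K$ be the split sequence with middle term $J_2V_K\oplus V_K$. Let $\tilde\gamma\colon V_K\to J_2V_K$ be the $\Lambda$-linear map with $\tilde\gamma(w)=\gamma(w)\otimes(t-1)$ for $w\in W$. Define an automorphism $\sigma$ of $K$ by
\[
\sigma_V=t,\qquad \sigma_Z(\xi,w)=\big(J_2(t)\xi+t\tilde\gamma(w),\ tw\big).
\]
Here $J_2(t)=t^\sharp\otimes1$, whereas $t$ acts on $J_2V_K$ by $t^\sharp\otimes t$. Therefore
\begin{equation}\label{e:sigma}
t^{-1}\sigma_Z(\xi,w)=\big((1\otimes t^{-1})\xi+\tilde\gamma(w),\ w\big).
\end{equation}
If $C\cong\mathbb Z/p$, then $1+t^{-1}+\dots+t^{-(p-1)}$ annihilates $I$, so \eqref{e:sigma} gives $\sigma^p=\id$. Thus $(K,\sigma)$ is admissible.

Let $\varphi$ be given by the $\Lambda$-linear map $V_K\to k$ that extends the projection $W\to W_0$. Then $\varphi\sigma=\varphi$.

\emph{The equations satisfied by a lift.} Suppose that $\psi$ exists. Let $y=t^{-1}x$, acting on $V$ and on $Z$. On the submodule $J_2V\subseteq Z$ it acts by $y^\sharp\otimes t^{-1}$. For $w\in W$ put $v(w)=\psi_V(w)$ and $s(w)=\psi_Z(0,w)$. By \eqref{e:sigma},
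\begin{equation}\label{e:psi}
\pi s=v,\qquad yv=v,\qquad (y-1)s(w)=m\big(v^\sharp\gamma(w)\otimes(t-1)\big).
\end{equation}

Put $\nu=0$ if $C\cong\mathbb Z$, and $\nu=1+y+\dots+y^{p-1}$ if $C\cong\mathbb Z/p$. In both cases $(y-1)\nu=0$. Also $q_V\nu=0$, because $q_Vy=q_V$ and, in the second case, $p=0$ in $k$. Let $\bar v\colon W\to V/\nu V$ be induced by $v$. Since $q\psi=\varphi$, we have $\bar v(W_0)\neq0$.

\emph{Claim: if $\bar v(w)=0$, then $\bar v^\sharp\gamma(w)=0$.}
Put $j=v^\sharp\gamma(w)\in V^\sharp$, so that $y^\sharp j=j$. Since $\pi$ is surjective, $v(w)=\nu\pi z$ for some $z\in Z$. By exactness, $s(w)-\nu z=m\xi$ for some $\xi\in V^\sharp\otimes I$. Apply $y-1$, and use \eqref{e:psi} and the injectivity of $m$. We get
\[
(y^\sharp\otimes t^{-1}-1)\xi=j\otimes(t-1).
\]
It follows that $\xi+j\otimes t\in V^\sharp\otimes\Lambda$ is fixed by $y^\sharp\otimes t^{-1}$. Write this element as a finite sum $\sum_nj_n\otimes t^n$, with $n$ ranging over $\mathbb Z$ or $\mathbb Z/p$. Being fixed means that $j_{n-1}=y^\sharp j_n$ for all $n$. Applying the augmentation gives $\sum_nj_n=j$.

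If $C\cong\mathbb Z$, then $j_n=0$ for large $n$, hence for all $n$, and so $j=0$. If $C\cong\mathbb Z/p$, then $j=\nu^\sharp j_0$. In both cases $j$ maps to zero in $(V/\nu V)^\sharp$. This proves the claim.

\emph{The contradiction.} By the claim, $\bar v^\sharp\gamma$ factors through the image of $\bar v$. It maps the summand $W_\alpha^\sharp\subseteq W_{\alpha+1}$ onto a subspace isomorphic to $(\bar vW_\alpha)^\sharp$. Since $\bar vW_\alpha\neq0$, inequality \eqref{e:grow} gives
\[
\dim\bar vW_{\alpha+1}\geq\dim(\bar vW_\alpha)^\sharp>\dim\bar vW_\alpha\qquad\text{for all }\alpha<\kappa .
\]
So $V/\nu V$ contains a strictly increasing chain of subspaces of length $\kappa$. This contradicts $\kappa>|V|$.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{s:end}

\subsection*{The model category}
Fix $C$ as above. An admissible pair $(K,\sigma)$ determines a $k$-algebra map $\Lambda\to\D(K,K)$ with $t\mapsto\sigma$. Since $\D$ is cocomplete and $k$-linear, the functor $\D(K,-)\colon\D\to\Mod$ has a left adjoint $-\otimes_\Lambda K$. Define
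\[
F_{K,\sigma}\colon\N\to\D,\qquad(V,Z)\mapsto Z\otimes_\Lambda K .
\]
This is a composite of left adjoints. It sends a cofibration to a coproduct inclusion whose complement is a retract of a coproduct of copies of $K$. Since all maps in $\D$ are weak equivalences, it is left Quillen.

Let $\M_C$ be the model category given by Proposition \ref{p:glue} for the following data:
\begin{itemize}
\item for each admissible pair $(K,\sigma)$, a copy of $\N$ with the functor $F_{K,\sigma}\colon\N\to\D$;
\item for each such copy and each test in $\N$, the associated functor $\sSet\to\N$;
\item for each test in $\D^\op$, the functor $U^\op\colon\D\to\sSet^\op$.
\end{itemize}

\begin{proposition}\label{p:main}
Let $x$ be an endomorphism of an object $a$ of a small category $A$. Suppose that for all $m,n\geq0$ we have $x^m=x^n$ if and only if $t^m=t^n$. Then $\M_C^A$ has no objectwise model structure.
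\end{proposition}

\begin{proof}
Suppose it has one. Proposition \ref{p:glue} gives model structures on $\D^A$ and on each copy of $\N^A$, for which all the $F_{K,\sigma}$ are left Quillen. The structures on the copies of $\N^A$ are tested, and so is the opposite structure on $(\D^A)^\op=(\D^\op)^{A^\op}$.

\emph{Step 1. For each admissible pair $(K,\sigma)$ there is a cofibrant $X\in\D^A$ such that $(K,\sigma)$ is a retract of $(X_a,x)$.}

Let $M=\Lambda[A(a,-)]\in\Mod^A$. Define $f\colon M_a\to T$ on a basis element $g\in A(a,a)$ by $f(g)=t^{m-n}$ if $x^ng=x^m$ for some $m,n\geq0$, and $f(g)=0$ otherwise. The hypothesis on $x$ makes $f$ well defined. It is $\Lambda[x]$-linear, and it is surjective because $f(\id_a)=1$.

In the copy of $\N^A$ indexed by $(K,\sigma)$, choose a fibration $(V,Z)\to\Gamma M$ with $(V,Z)$ cofibrant. The object $\Gamma M_a$ is fibrant in $\N$. By Lemmas \ref{l:tested}(1) and \ref{l:exact}, $(V_a,Z_a)$ is a short exact sequence. The cofibrant object $(\Lambda\xrightarrow{1}\Lambda\xrightarrow{0}J_1\Lambda)$ corepresents the $V$-component, so $V_a\to M_a$ is surjective by Lemma \ref{l:tested}(2).

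By Proposition \ref{p:N}, $T$ is a retract of $Z_a$. The diagram $X=F_{K,\sigma}(V,Z)$ is cofibrant, and $T\otimes_\Lambda K=(K,\sigma)$ is a retract of $(X_a,x)$.

\emph{Step 2. The contradiction.}
Let $u\colon\mathbb N\to A$ be the functor from the one-object category $\mathbb N$ that picks out $x$. Give $Y_0$ the identity endomorphism, and let $Y=u_*Y_0\in\D^A$ be its right Kan extension. Maps $X\to Y$ in $\D^A$ correspond naturally to $x$-invariant maps $X_a\to Y_0$.

Choose a trivial fibration $P\to Y$ in $\D^A$ with $P$ cofibrant, and let $q\colon P_a\to Y_0$ be the corresponding map. In $(\D^\op)^{A^\op}$, the map from $P$ to the terminal object is a fibration. So $P_a$ is a short exact sequence, by Lemmas \ref{l:tested}(1) and \ref{l:exact}. Apply Proposition \ref{p:D} to $(P_a,x,q)$ to obtain $(K,\sigma)$ and $\varphi$.

Step 1 gives a cofibrant $X$ and equivariant maps $K\to X_a\to K$ whose composite is the identity. The invariant map $X_a\to K\xrightarrow{\varphi}Y_0$ corresponds to a map $X\to Y$. This lifts to $P$, since $X$ is cofibrant. The composite $\psi\colon K\to X_a\to P_a$ then satisfies $\psi\sigma=x\psi$ and $q\psi=\varphi$. This contradicts Proposition \ref{p:D}.
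\end{proof}

\subsection*{Conclusion}
Define
\[
\M_0=\M_{\mathbb Z}\times\prod_{p\text{ prime}}\M_{\mathbb Z/p},
\]
with the product model structure. It has functorial factorizations. Identify $\M_C^A$ with the full subcategory of $\M_0^A$ on the diagrams whose other coordinates are initial. Since the initial objects are strict, any diagram that maps to an object of this subcategory belongs to it. Hence an objectwise model structure on $\M_0^A$ restricts to one on every $\M_C^A$.

Now let $x$ be an endomorphism in $A$ with $x^{n+1}\neq x^n$ for all $n$. If the powers of $x$ are distinct, Proposition \ref{p:main} applies with $C=\mathbb Z$.

Otherwise, the sufficiently high powers of $x$ form a nontrivial finite cyclic group, whose identity element is an idempotent $e$. In the idempotent completion $\bar A$ of $A$, the image of $e$ then has an automorphism of some prime order $p$. By Proposition \ref{p:main}, $\M_{\mathbb Z/p}^{\bar A}$ has no objectwise model structure. Restriction $\M_{\mathbb Z/p}^{\bar A}\to\M_{\mathbb Z/p}^A$ is an equivalence of categories. It preserves and reflects objectwise weak equivalences, because weak equivalences are closed under retracts. So $\M_{\mathbb Z/p}^A$ has no objectwise model structure either.

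In both cases $\M_0^A$ has no objectwise model structure. This proves Theorem \ref{B}, and completes the proof of Theorem \ref{A}. \qed

\end{document}
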